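\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Span}{\operatorname{Span}}

\title{A Rado-Type Criterion for Monochromatic\\ Sums and Products over $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alweiss proved that the additive and multiplicative forms of Folkman's theorem can be satisfied by the same rational numbers, and the corresponding statement has since been obtained over the naturals. We show that over the rationals the same is true of Deuber's theorem. In fact, every finite coloring of an infinite field has nonzero $x_1,\dots,x_n$ for which all the numbers $x_ix_1^{e_1}\cdots x_{i-1}^{e_{i-1}}+P(x_1,\dots,x_{i-1})$ have one color, where the $e_j$ range over any finite set of integers and $P$ over any finite set of polynomials without constant term. Over $\Q$ we determine exactly which Laurent monomials may be used to build the shifts $P$: for each $i$, the convex hull of their exponents must avoid the origin. The necessity of this condition disproves a conjecture of Alweiss. Our theorem is false over $\N$ and over every proper subring of $\Q$.
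\end{abstract}

\section{Introduction}

A pattern is \emph{partition regular} over a set of numbers if, under every finite coloring of that set, its variables can be given nonzero values that make it monochromatic. Schur \cite{schur} showed that $\{x,y,x+y\}$ is partition regular over $\N$, and Folkman's theorem extends this to all subset sums of $n$ variables. These are only the first cases of Rado's theory of linear systems \cite{rado}. The general case is captured by a theorem of Deuber \cite{deuber}: for all $n$ and $E$, the pattern
\begin{equation}\label{eq:add}
x_i+\lambda_1x_1+\dots+\lambda_{i-1}x_{i-1}\qquad(1\le i\le n,\ |\lambda_j|\le E)
\end{equation}
is partition regular. If rational $\lambda_j$ are allowed, then patterns of this shape contain a solution of any given partition regular homogeneous linear system. Bergelson, Johnson and Moreira \cite{bjm} extended Deuber's theorem to polynomial shifts. Restricting a coloring to the powers of $2$ shows that the multiplicative pattern
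\begin{equation}\label{eq:mult}
x_i\,x_1^{e_1}\cdots x_{i-1}^{e_{i-1}}\qquad(1\le i\le n,\ |e_j|\le E)
\end{equation}
is partition regular as well.

It is much harder to make one choice of the $x_i$ work for both operations. Hindman \cite{hindman} asked for this in the Folkman case $\lambda_j,e_j\in\{0,1\}$. Moreira \cite{moreira} obtained $\{x,x+y,xy\}$ over $\N$, and Bowen and Sabok \cite{bs} obtained $\{x,y,x+y,xy\}$ over $\Q$. Alweiss then treated any number of variables.

\begin{theorem}[Alweiss \cite{alweiss}]\label{thm:alweiss}
For each $n$, the nonempty subset sums and subset products of $x_1,\dots,x_n$ form a partition regular pattern over $\Q$.
\end{theorem}

A recent preprint of OpenAI \cite{openai} proves Hindman's conjecture, which is the same statement over $\N$. Some larger patterns are also known. Over $\Q$, Hunter \cite{hunter} extended Alweiss's method to sums of products of disjoint sets of variables, and Xiao \cite{xiao} treated two-variable patterns in which polynomial shifts $x+P(y)$ are accompanied by one product $xy^a$ or one quotient $x/y^a$. Alweiss, Bowen and Sabok \cite{abs} found $\{x,y,xy,x+y,\dots,x+ky\}$ in every $2$-coloring of $\N$.

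We prove that \eqref{eq:add} and \eqref{eq:mult} can be made monochromatic together, and that the shifts can be applied to all of the products. Let $K$ be an infinite field, and let $w\in\Z^k$. A function $P\colon(K^*)^k\to K$ is \emph{$w$-homogeneous of degree $d$} if
\[
P(\kappa^{w_1}x_1,\dots,\kappa^{w_k}x_k)=\kappa^dP(x_1,\dots,x_k)
\]
for all $\kappa,x_1,\dots,x_k\in K^*$. We call $P$ \emph{$w$-positive} if it is a finite, possibly empty, sum of $w$-homogeneous functions of positive integer degrees.

\begin{theorem}\label{thm:main}
Let $K$ be an infinite field and let $n,E\ge1$. For $2\le i\le n$, let $w^{(i)}\in\Z^{i-1}$, and let $\cP_i$ be a finite set of $w^{(i)}$-positive functions that contains $0$. Put $\cP_1=\{0\}$. For every finite coloring of $K$ there are $x_1,\dots,x_n\in K^*$ such that all the numbers
\begin{equation}\label{eq:main}
x_i\,x_1^{e_1}\cdots x_{i-1}^{e_{i-1}}+P(x_1,\dots,x_{i-1})\qquad(1\le i\le n,\ e_j\in\Z,\ |e_j|\le E,\ P\in\cP_i)
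\end{equation}
have the same color.
\end{theorem}

Every polynomial without constant term is $(1,\dots,1)$-positive, which gives the following.

\begin{corollary}\label{cor:poly}
The pattern \eqref{eq:main} is partition regular over every infinite field whenever the $\cP_i$ are finite sets of polynomials without constant term. In particular, the union of \eqref{eq:add} and \eqref{eq:mult} is partition regular over $\Q$.
\end{corollary}

This contains Theorem~\ref{thm:alweiss} and Hunter's extension. Theorem~\ref{thm:main} also allows negative exponents in the shifts, and the weights $w^{(i)}$ for different $i$ need not be related. For example, one may include $x_2+1/x_1$ together with $x_3+x_1^2/x_2+x_2^2/x_1$. This freedom is enough to give an exact criterion. For $\alpha\in\Z^{k}$, write $x^\alpha=x_1^{\alpha_1}\cdots x_k^{\alpha_k}$.

\begin{theorem}\label{thm:criterion}
Let $A_i\subset\Z^{i-1}$ be finite for $2\le i\le n$. Let $\cD_E$ be the pattern consisting of $x_1$ and all the expressions
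\[
x_i\,x^e+\sum_{\alpha\in A_i}\lambda_\alpha x^\alpha\qquad(2\le i\le n,\ e\in\Z^{i-1},\ \lambda_\alpha\in\Z,\ |e_j|\le E,\ |\lambda_\alpha|\le E).
\]
Then $\cD_E$ is partition regular over $\Q$ for every $E$ if and only if none of the sets $A_i$ has the origin in its convex hull.
\end{theorem}

The necessity proof adapts a coloring of Kova\v{c} \cite{kovac}. Its simplest case shows that the pattern $\{x,x+d,x+\frac1d,x+d+\frac1d\}$ is not partition regular over $\Q$, contrary to a conjecture in \cite[Section 6]{alweiss}.

In Theorem~\ref{thm:alweiss} the rationals turned out to be dispensable. Here they are essential, so our results cannot be obtained by restricting a coloring to the integers.

\begin{proposition}\label{prop:rings}
The pattern $\{x,x+y,x+2y,xy,xy^2\}$ is not partition regular over any proper subring of $\Q$. In particular it is not partition regular over $\N$.
\end{proposition}

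Infinite patterns that distinguish $\Q$ from $\N$ were found by Barber, Hindman and Leader \cite{bhl} and by Ackelsberg \cite{ackelsberg}.

Our proof takes its additive mechanism from \cite{alweiss}. One applies the polynomial van der Waerden theorem, rescales the earlier variables, and compensates in the last variable, having prepared in advance for all later changes. Hunter \cite{hunter} gives an abstract account of this preparation. Our multiplicative step is a version of the Hales--Jewett proof of Deuber's theorem.

The main difference lies in how the steps are arranged. In \cite{alweiss}, all additive conditions are secured before a single multiplicative Ramsey argument. We alternate the two steps, once for each variable, so that each variable can have its own weight. The difficulty is that rescaling for a later variable would destroy the color coincidences among products of earlier ones. We overcome it by drawing the scaling factors from finite-sums sets, and by carrying these sets through the induction as additional multiplicative variables. Products of finite-sums sets are used as a supply of step sizes in a related way in \cite{bs,abs}.

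\section{Preliminaries}

Fix an infinite field $K$. We regard $T_n=(K^*)^n$ as a group under coordinatewise multiplication. For $a\in\Z^n$ and $\kappa\in K^*$, put $\kappa^a=(\kappa^{a_1},\dots,\kappa^{a_n})\in T_n$ and $|a|=\max_j|a_j|$. Given $z_1,\dots,z_H\in K^*$ and $S\subseteq[H]$, put $z_S=\prod_{h\in S}z_h$. Let $\Pol_d$ be the set of polynomials in $K[X]$ of degree at most $d$ with zero constant term. A \emph{monomial of degree $e$} is an expression $cX^e$ with $c\in K^*$ and $e\in\Z$.

\begin{definition}
An \emph{$m$-cube} is a set of the form $\{\sum_{i\in\gamma}t_i:\emptyset\ne\gamma\subseteq[m]\}$, with $t_1,\dots,t_m\in K$, that does not contain $0$.
\end{definition}

Since $K$ is infinite, $m$-cubes exist for every $m$. An $m$-cube has fewer than $2^m$ elements and contains cubes of every smaller dimension. A nonzero dilate of an $m$-cube is an $m$-cube. For sets $C_1,\dots,C_L\subseteq K^*$ we write $C_1\cdots C_L$ for the product set, which is $\{1\}$ when $L=0$.

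We use three classical results.

The \emph{Hales--Jewett theorem} \cite{hj} says that for every finite alphabet $\mathcal A$ and every $r$ there is $J$ such that each $r$-coloring of $\mathcal A^J$ has a monochromatic line. A line is obtained by fixing the letters outside a nonempty \emph{wildcard set} $W\subseteq[J]$ and placing one common, variable letter at all positions of $W$.

The \emph{finite unions theorem} (see \cite{grs}) says that for all $r,m$ there is $m'$ such that, whenever the nonempty subsets of $[m']$ are $r$-colored, there are $m$ disjoint nonempty sets whose nonempty unions all have one color. Thus every $r$-colored $m'$-cube contains a monochromatic $m$-cube.

The third is the polynomial Hales--Jewett theorem.

\begin{theorem}[Bergelson--Leibman \cite{bl}]\label{thm:phj}
For all $r,q,d$ there is $m$ with the following property. For every $r$-coloring of the subsets of $V=[m]^d\times[q]$ there are $a\subseteq V$ and a nonempty $\gamma\subseteq[m]$ such that $a$ is disjoint from $\gamma^d\times[q]$ and the sets $a$ and $a\cup(\gamma^d\times\{s\})$, $s\in[q]$, all have the same color.
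\end{theorem}

We record two standard consequences. It matters that the bounds in them do not depend on the particular cubes or polynomials.

\begin{lemma}\label{lem:product}
For all $r,k,m$ there is $m'$ such that, whenever $G_1,\dots,G_k$ are $m'$-cubes and $G_1\times\dots\times G_k$ is $r$-colored, there are $m$-cubes $G_s'\subseteq G_s$ with $G_1'\times\dots\times G_k'$ monochromatic.
\end{lemma}

\begin{proof}
Use induction on $k$. Shrink $G_1,\dots,G_{k-1}$ to the dimension required for $k-1$ factors. Color each $g\in G_k$ by the coloring that it induces on $G_1\times\dots\times G_{k-1}$. The number of these colors is bounded independently of $m'$, so for large $m'$ there is a monochromatic $m$-cube in $G_k$. Apply the induction hypothesis to the common induced coloring.
\end{proof}

\begin{lemma}\label{lem:pvdw}
For all $r,q,d$ there is $m$ with the following property. Let $C$ be an $m$-cube and let $\cQ\subseteq\Pol_d$ have at most $q$ elements. Then there is $\Sigma\subseteq\Pol_d$ with $|\Sigma|\le2^{qm^d}$ such that, for every $r$-coloring $\chi$ of $K$ and all $t,x\in K$, some $\sigma\in\Sigma$ and $\kappa\in C$ satisfy
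\[
\chi\bigl(t+\sigma(x)+Q(\kappa x)\bigr)=\chi\bigl(t+\sigma(x)\bigr)\qquad\text{for all }Q\in\cQ.
\]
\end{lemma}

\begin{proof}
Take $m$ from Theorem~\ref{thm:phj}, and let $t_1,\dots,t_m$ generate $C$. Padding if necessary, list $\cQ$ as $Q_s=\sum_{j=1}^dc_{s,j}X^j$ for $s\in[q]$. For $i=(i_1,\dots,i_d)\in[m]^d$ put
\[
\varphi_{i,s}=\sum_{j:\ i_j=i_{j+1}=\dots=i_d}c_{s,j}\,t_{i_1}\cdots t_{i_j}X^j.
\]
If $\gamma\subseteq[m]$ is nonempty and $\kappa=\sum_{\nu\in\gamma}t_\nu$, then $\sum_{i\in\gamma^d}\varphi_{i,s}=Q_s(\kappa X)$. For $a\subseteq[m]^d\times[q]$ let $\sigma_a=\sum_{(i,s)\in a}\varphi_{i,s}$, and let $\Sigma$ be the set of all $\sigma_a$. Now apply Theorem~\ref{thm:phj} to the coloring $a\mapsto\chi(t+\sigma_a(x))$.
\end{proof}

\section{The additive step of the main lemma}

We first show how to make shifts invisible to a coloring when everything depends on one scaling parameter. Given a coloring $\chi$ and a set $\cP\subseteq\Pol_d$, call a point $(x,z)\in K^*\times K$ \emph{consistent for} a monomial $M$ if
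\[
\chi\bigl(zM(x)+P(x)\bigr)=\chi\bigl(zM(x)\bigr)\qquad\text{for all }P\in\cP.
\]
The monomials may have negative degree, so the order in which they are treated matters. We start with the one of largest degree. From its point of view, every later change of $z$ will be a polynomial shift without constant term.

\begin{lemma}\label{lem:one}
For all $r,q,d,\ell\ge1$ there are $L,m,N$ with the following property. Let $\chi$ be an $r$-coloring of $K$, let $C_1,\dots,C_L$ be $m$-cubes, and let $\cP\subseteq\Pol_d$ have at most $q$ elements. Let $M_1,\dots,M_\ell$ be monomials with $-d\le\deg M_1\le\dots\le\deg M_\ell\le d$. Then there is a family $\cG$ of at most $N$ maps of the form
\begin{equation}\label{eq:maps}
(x,z)\longmapsto\Bigl(\kappa x,\ cz+\frac{\sigma(x)}{M_\ell(x)}\Bigr),\qquad\kappa\in C_1\cdots C_L,\quad c\in K^*,\quad\sigma\in\Pol_N,
\end{equation}
such that every point of $K^*\times K$ is sent by some member of $\cG$ to a point that is consistent for all of $M_1,\dots,M_\ell$.
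\end{lemma}

\begin{proof}
We use induction on $\ell$. Write $M=M_\ell$ and $e=\deg M$. Let $L',m',N'$ be the constants for $\ell-1$, and let $\cG'$ be a family for $M_1,\dots,M_{\ell-1}$ that uses $m'$-cubes inside $C_1,\dots,C_{L'}$. When $\ell=1$, take $L'=0$, $m'=N'=1$, and let $\cG'$ consist of the identity. We set $L=L'+1$.

For $\ell>1$, the quotient $M/M_{\ell-1}$ is a monomial of degree between $0$ and $2d$. So in all cases each $g\in\cG'$ can be written as
\[
g(x,z)=\Bigl(\kappa_gx,\ c_gz+\frac{\sigma_g(x)}{M(x)}\Bigr),\qquad\sigma_g\in\Pol_{N'+2d}.
\]
For $P\in\cP\cup\{0\}$ define
\[
\lambda_g=c_g\kappa_g^e,\qquad Q_{g,P}(X)=\frac{\sigma_g(X)}{c_g}+\frac{P(\kappa_gX)}{\lambda_g}\in\Pol_{N'+2d}.
\]
If $(x',z')=g(x,z)$, then
\begin{equation}\label{eq:pull}
z'M(x')+P(x')=\lambda_g\bigl(zM(x)+Q_{g,P}(x)\bigr).
\end{equation}
Let $\cQ$ be the set of all $Q_{g,P}$, and let $\chi'(t)=(\chi(\lambda_gt))_{g\in\cG'}$. There are at most $N'(q+1)$ polynomials in $\cQ$, and $\chi'$ has at most $r^{N'}$ colors. Choose $m\ge m'$ large enough for Lemma~\ref{lem:pvdw} with these bounds, and let $\Sigma\subseteq\Pol_{N'+2d}$ be the set that it gives for $\cQ$ and $C_L$. For $\kappa\in C_L$ and $\sigma\in\Sigma$ define
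\[
f_{\kappa,\sigma}(x,z)=\Bigl(\kappa x,\ \frac{zM(x)+\sigma(x)}{M(\kappa x)}\Bigr).
\]
Let $\cG$ consist of all compositions $g\circ f_{\kappa,\sigma}$ with $g\in\cG'$. We have
\[
g\circ f_{\kappa,\sigma}(x,z)=\Bigl(\kappa_g\kappa x,\ c_g\kappa^{-e}z+\frac{\kappa^{-e}\bigl(c_g\sigma(x)+\sigma_g(\kappa x)\bigr)}{M(x)}\Bigr).
\]
So these maps have the form \eqref{eq:maps}, and their number and degrees are bounded in terms of $r,q,d,\ell$. This defines $N$.

Now let $(x,z)$ be any point. Apply Lemma~\ref{lem:pvdw} to $\chi'$ with $t=zM(x)$ to obtain $\kappa$ and $\sigma$, and put $(x_1,z_1)=f_{\kappa,\sigma}(x,z)$. The numbers
\[
z_1M(x_1)+Q(x_1)=zM(x)+\sigma(x)+Q(\kappa x),\qquad Q\in\cQ,
\]
all have the same $\chi'$-color. Comparing $Q_{g,P}$ with $Q_{g,0}$ in \eqref{eq:pull}, we see that $g(x_1,z_1)$ is consistent for $M$ for \emph{every} $g\in\cG'$. By the induction hypothesis, some $g\in\cG'$ also makes it consistent for $M_1,\dots,M_{\ell-1}$.
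\end{proof}

We will need this for all subset products of several numbers in place of $z$.

\begin{lemma}\label{lem:additive}
For all $r,q,d,H\ge1$ there are $L,m$ with the following property. Let $\chi$ be an $r$-coloring of $K$ and let $C_1,\dots,C_L$ be $m$-cubes. Let $\cM$ be a set of at most $q$ monomials with degrees in $[-d,d]$, and let $\cP\subseteq\Pol_d$ have at most $q$ elements. Then there are $\kappa\in C_1\cdots C_L$ and $\zeta_1,\dots,\zeta_H\in K^*$ such that
\begin{equation}\label{eq:additive}
\chi\bigl(\zeta_SM(\kappa)+P(\kappa)\bigr)=\chi\bigl(\zeta_SM(\kappa)\bigr)
\end{equation}
for all nonempty $S\subseteq[H]$, all $M\in\cM$ and all $P\in\cP$.
\end{lemma}

\begin{proof}
For $H=1$, apply Lemma~\ref{lem:one} with $\ell=q$, repeating monomials if necessary. Start from a point $(1,z)$, with $z$ chosen so that none of the finitely many maps in $\cG$ gives it second coordinate $0$.

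For $H>1$, let $L_1,m_1$ be the constants for $(r,2^{H-1}q,d,1)$, and let $L_2,m_2$ be those for $(r,2^{m_1L_1}q,d,H-1)$. Put $L=L_1+L_2$ and $m=\max(m_1,m_2)$. Shrink the first $L_1$ cubes to $m_1$-cubes, and let $\Pi$ be their product set, so that $|\Pi|\le2^{m_1L_1}$.

Using the other $L_2$ cubes, apply the case $H-1$ to the monomials $M(\pi X)$ and the polynomials $P(\pi X)$, where $\pi\in\Pi$, $M\in\cM$ and $P\in\cP$. This gives $\kappa'$ and $\zeta_1,\dots,\zeta_{H-1}$ such that \eqref{eq:additive} holds for all nonempty $S\subseteq[H-1]$ and every $\kappa\in\kappa'\Pi$. Then, using the first $L_1$ cubes, apply the case of one variable to the polynomials $P(\kappa'X)$ and the monomials $\zeta_SM(\kappa'X)$, where $S\subseteq[H-1]$ may be empty. This gives $\pi\in\Pi$ and $\zeta_H$, and $\kappa=\kappa'\pi$ is as required.
\end{proof}

\section{Statement and proof of the main lemma}

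We call the data $n$, $E$, $(w^{(i)})$, $(\cP_i)$ of Theorem~\ref{thm:main} a \emph{system}. For $x\in T_n$, the $i$th \emph{row} of $x$ is the set of numbers \eqref{eq:main} with this value of $i$. It depends only on $x_1,\dots,x_i$. We say that $x$ is \emph{row-monochromatic} if each of its rows is monochromatic. Different rows may have different colors.

To add a row, we need a family of row-monochromatic points that is closed under enough products and scalings.

\begin{definition}
Given points $y^{(1)},\dots,y^{(H)}\in T_n$, cubes $C_1,\dots,C_L$ and an integer $D\ge1$, let $\Span_D(y^{(h)};C_l)$ be the set of all points
\[
\prod_{l=1}^L\kappa_l^{a_l}\ \prod_{h\in S}y^{(h)},\qquad\emptyset\ne S\subseteq[H],\quad\kappa_l\in C_l,\quad a_l\in\Z^n,\quad|a_l|\le D.
\]
\end{definition}

\begin{proposition}[Main lemma]\label{prop:main}
Fix a system in $n$ variables and a finite coloring $\chi$ of $K$. For all $H,L,m,D\ge1$ there are $y^{(1)},\dots,y^{(H)}\in T_n$ and $m$-cubes $C_1,\dots,C_L$ such that every point of $\Span_D(y^{(h)};C_l)$ is row-monochromatic.
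\end{proposition}

Before proving this we isolate the multiplicative step. It treats a cube as a variable that can take any of several values.

\begin{lemma}\label{lem:mult}
For all $r,H,k,B,m\ge1$ there are $J,m'$ with the following property. Let $\chi$ be an $r$-coloring of $K$ and let $\zeta_1,\dots,\zeta_H\in K^*$. For $s\in[k]$ and $j\in[J]$, let $G_{s,j}\subseteq K^*$ be a singleton or an $m'$-cube. Put
\[
\cW=\Bigl\{\prod_{s,j}g_{s,j}^{\beta_{s,j}}:\ g_{s,j}\in G_{s,j},\ \beta_{s,j}\in\Z,\ |\beta_{s,j}|\le HB\Bigr\}.
\]
Then there are a nonempty $W\subseteq[J]$, numbers $z_1,\dots,z_H\in K^*$, and subsets $G'_{s,j}\subseteq G_{s,j}$, which are singletons or $m$-cubes accordingly, such that the following holds. For every nonempty $S\subseteq[H]$, each number
\begin{equation}\label{eq:multstep}
z_S\prod_{s=1}^k\prod_{j\in W}g_{s,j}^{b_s},\qquad g_{s,j}\in G'_{s,j},\quad b\in\Z^k,\quad|b|\le B,
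\end{equation}
lies in $\zeta_S\cW$ and has color $\chi(z_S)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of integer arrays indexed by $[H]\times[k]$ with entries in $[-B,B]$. Take $J$ from the Hales--Jewett theorem for $\mathcal A$ and $r^{2^H}$ colors.

Color each choice $(g_{s,j})\in\prod_{s,j}G_{s,j}$ by the list of the colors
\[
\chi\Bigl(\zeta_S\prod_{s,j}g_{s,j}^{\beta_{s,j}}\Bigr),\qquad\emptyset\ne S\subseteq[H],\quad|\beta_{s,j}|\le HB,
\]
indexed by $S$ and $\beta$. The number of lists is bounded independently of $m'$. By Lemma~\ref{lem:product}, for large $m'$ there are subsets $G'_{s,j}$ of the required kind on whose product the list is constant. Fix one choice $\bar g_{s,j}\in G'_{s,j}$.

For a word $\omega=(\omega_1,\dots,\omega_J)\in\mathcal A^J$ define
\[
z_h(\omega)=\zeta_h\prod_{s,j}\bar g_{s,j}^{\,\omega_j(h,s)},
\]
and color $\omega$ by the list of the colors $\chi(\prod_{h\in S}z_h(\omega))$ over all nonempty $S\subseteq[H]$. Take a monochromatic line with wildcard set $W$. Let $\omega^0$ be its point with the zero array at the wildcard positions, and put $z_h=z_h(\omega^0)$.

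The quotient $z_S/\zeta_S$ is a product of powers of the $\bar g_{s,j}$ with $j\notin W$, with exponents at most $HB$ in absolute value. Hence every number \eqref{eq:multstep} lies in $\zeta_S\cW$. Since the first list is constant, its color does not change if we replace each $g_{s,j}$ with $j\in W$ by $\bar g_{s,j}$. After this replacement, choose $h_0\in S$ and consider the letter whose row $h_0$ is $b$ and whose other rows are zero. The number is then $\prod_{h\in S}z_h(\omega)$, where $\omega$ is the point of the line given by this letter. So its color is $\chi(z_S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $n$. For $n=1$ the only row is a singleton, so any points and any $m$-cubes will do. Let $n\ge2$, let $r$ be the number of colors, and write $w=w^{(n)}$. Choose $\Delta\ge1$ so that each member of $\cP_n$ is a sum of $w$-homogeneous functions with degrees in $[1,\Delta]$. Put
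\[
k=(n-1)H+L,\qquad B=nED,
\]
and let $J,m'$ be given by Lemma~\ref{lem:mult} for $(r,H,k,B,m)$.

\medskip
\noindent\emph{Choosing the parameters.}
Suppose for the moment that we are given points $u^{(h,j)}\in T_{n-1}$ and $m'$-cubes $C_{l,j}$, for $h\in[H]$, $l\in[L]$ and $j\in[J]$. We attach to them a set of monomials and a set of polynomials.

For $\kappa\in K^*$ and $j\in[J]$, let $G_{1,j}(\kappa),\dots,G_{k,j}(\kappa)$ be the following sets, in an order that does not depend on $j$: the $(n-1)H$ singletons formed by the coordinates of the points $\kappa^wu^{(h,j)}$, $h\in[H]$, and the $L$ cubes $C_{l,j}$, $l\in[L]$. Let $\cW(\kappa)$ be the corresponding set from Lemma~\ref{lem:mult}. Each singleton is a monomial in $\kappa$, and the cubes do not depend on $\kappa$. Therefore
\[
\cW(\kappa)=\{M(\kappa):M\in\cM\},
\]
where $\cM$ is a set of at most $(2HB+1)^{kJ}2^{m'LJ}$ monomials whose degrees are at most $kJHB|w|$ in absolute value.

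Next let $U=\Span_D(u^{(h,j)};C_{l,j})$, so that $|U|\le2^{HJ}\bigl(2^{m'}(2D+1)^{n-1}\bigr)^{LJ}$. If $P\in\cP_n$ has homogeneous parts $P_1,\dots,P_\Delta$, then for $u\in U$ and $1\le t\le HJ$ we have
\begin{equation}\label{eq:poly}
P(\kappa^{tw}u)=\sum_{\delta=1}^{\Delta}P_\delta(u)\,\kappa^{t\delta}.
\end{equation}
The right side is the value at $\kappa$ of a polynomial in $\Pol_{HJ\Delta}$. Let $\cP^*$ be the set of these polynomials. It has at most $HJ|\cP_n||U|$ elements.

These bounds on the sizes and degrees of $\cM$ and $\cP^*$ do not depend on the points $u^{(h,j)}$ or on the cubes $C_{l,j}$. So we can fix, before choosing those points and cubes, constants $L^*,m^*$ for which Lemma~\ref{lem:additive} applies to $\cM$ and $\cP^*$ with $H$ variables and $r$ colors. Put $D'=D+HJ|w|$.

\medskip
\noindent\emph{The construction.}
Apply the induction hypothesis to the first $n-1$ rows of the system, with parameters $HJ$, $LJ+L^*$, $\max(m',m^*)$ and $D'$. After shrinking cubes, we have points $u^{(h,j)}\in T_{n-1}$, $m'$-cubes $C_{l,j}$, and $m^*$-cubes $C^*_1,\dots,C^*_{L^*}$ such that every point of
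\[
U'=\Span_{D'}\bigl(u^{(h,j)};\,C_{l,j},\,C^*_1,\dots,C^*_{L^*}\bigr)
\]
is row-monochromatic. Form $\cM$ and $\cP^*$ as above. Lemma~\ref{lem:additive} gives $\kappa_*\in C^*_1\cdots C^*_{L^*}$ and $\zeta_1,\dots,\zeta_H\in K^*$ such that
\begin{equation}\label{eq:invisible}
\chi\bigl(\xi+Q(\kappa_*)\bigr)=\chi(\xi)\qquad\text{whenever }\emptyset\ne S\subseteq[H],\ \xi\in\zeta_S\cW(\kappa_*),\ Q\in\cP^*.
\end{equation}

Put $v^{(h,j)}=\kappa_*^wu^{(h,j)}$. Apply Lemma~\ref{lem:mult} to $\zeta_1,\dots,\zeta_H$ and the sets $G_{s,j}(\kappa_*)$. We obtain $W$, numbers $z_1,\dots,z_H$, and $m$-cubes $C'_{l,j}\subseteq C_{l,j}$. Define
\[
y^{(h)}=\Bigl(\prod_{j\in W}v^{(h,j)},\ z_h\Bigr)\in T_n.
\]
Let $C_l$ be an $m$-cube contained in the product set $\prod_{j\in W}C'_{l,j}$. One exists, because fixing all factors but one leaves a dilate of an $m$-cube.

\medskip
\noindent\emph{Checking the rows.}
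Let
\[
x=\prod_{l=1}^L\kappa_l^{a_l}\prod_{h\in S}y^{(h)}\in\Span_D(y^{(h)};C_l).
\]
Write $x=(x',x_n)$ and $a_l=(a_l',a_{l,n})$, and factor $\kappa_l=\prod_{j\in W}\kappa_{l,j}$ with $\kappa_{l,j}\in C'_{l,j}$. Then
\begin{equation}\label{eq:lower}
x'=\kappa_*^{tw}u,\qquad\text{where }t=|S||W|\ \text{ and }\ u=\prod_{l=1}^L\prod_{j\in W}\kappa_{l,j}^{a_l'}\prod_{(h,j)\in S\times W}u^{(h,j)}\in U.
\end{equation}
Since $\kappa_*\in C^*_1\cdots C^*_{L^*}$ and $|tw|\le D'$, we have $x'\in U'$. So the first $n-1$ rows of $x$ are monochromatic.

For the last row, let $e\in\Z^{n-1}$ with $|e|\le E$. Then
\[
x_n(x')^e=z_S\prod_{l=1}^L\prod_{j\in W}\kappa_{l,j}^{\,a_{l,n}+e\cdot a_l'}\ \prod_{h\in S}\prod_{i<n}\prod_{j\in W}\bigl(v_i^{(h,j)}\bigr)^{e_i}.
\]
The exponents do not depend on $j\in W$, and their absolute values are at most $\max(E,\,D+(n-1)ED)\le B$. So this number has the form \eqref{eq:multstep}. It therefore has color $\chi(z_S)$ and lies in $\zeta_S\cW(\kappa_*)$. For $P\in\cP_n$, equations \eqref{eq:poly} and \eqref{eq:lower} show that $P(x')=Q(\kappa_*)$ for some $Q\in\cP^*$. By \eqref{eq:invisible},
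\[
\chi\bigl(x_n(x')^e+P(x')\bigr)=\chi\bigl(x_n(x')^e\bigr)=\chi(z_S).
\]
Hence the last row of $x$ is monochromatic as well.
\end{proof}

\section{Proof of main results}

It remains to give all the rows the same color. The usual device is to build many rows and keep $n$ that agree. In our setting one variable would then need a weight that suits every possible choice of the variables kept before it, and such a weight need not exist. We therefore allow only choices that overlap in at most one variable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge2$. Let $r$ be the number of colors.

\medskip
\noindent\textbf{Step I: A hypergraph.}
Take $J$ from the Hales--Jewett theorem for the alphabet $[n]$ and $r$ colors. Identify $[n]^J$ with $[N]$, where $N=n^J$, in any way. The lines become $n$-element subsets of $[N]$, and every $r$-coloring of $[N]$ makes one of them monochromatic. Two distinct points of a line determine its wildcard set and its fixed letters. Hence two different lines share at most one point.

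\medskip
\noindent\textbf{Step II: A system in $N$ variables.}
Fix $v\in[N]$. For each line $\{v_1<\dots<v_n\}$ through $v$, say with $v=v_i$, give the coordinates $v_1,\dots,v_{i-1}$ the weights $w^{(i)}_1,\dots,w^{(i)}_{i-1}$. Different lines through $v$ have no other point in common, so these assignments do not conflict. Give weight $0$ to the remaining coordinates below $v$, and call the resulting vector $\widehat w^{(v)}\in\Z^{v-1}$.

Let $\widehat\cP_v$ consist of $0$ and all functions $P(x_{v_1},\dots,x_{v_{i-1}})$ with $P\in\cP_i$, taken over the same lines. Each of them is $\widehat w^{(v)}$-positive. Together with $E$, these data form a system in $N$ variables.

\medskip
\noindent\textbf{Step III: Choosing a line.}
Proposition~\ref{prop:main} gives a point $x\in T_N$ that is row-monochromatic for this system. Color $v\in[N]$ by the color of the $v$th row, and take a monochromatic line $\{v_1<\dots<v_n\}$. For each $i$, the $i$th row of $(x_{v_1},\dots,x_{v_n})$ in the original system is contained in the $v_i$th row of $x$. So all the numbers \eqref{eq:main} formed from $(x_{v_1},\dots,x_{v_n})$ have the same color.
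\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that no $A_i$ has the origin in its convex hull. By the separating hyperplane theorem, there is a real vector whose inner product with every $\alpha\in A_i$ is positive. After perturbing and scaling it, we obtain $w^{(i)}\in\Z^{i-1}$ with the same property. The monomial $x^\alpha$ is $w^{(i)}$-homogeneous of degree $w^{(i)}\cdot\alpha>0$, so Theorem~\ref{thm:main} applies to $\cD_E$.

Conversely, suppose that the origin lies in the convex hull of $A_i$. It is then a convex combination of points of $A_i$ with rational coefficients. Clearing denominators gives $d\ge1$ and $\alpha^{(1)},\dots,\alpha^{(d)}\in A_i$, not necessarily distinct, with sum $0$. Divide $[0,1)$ into $2^d$ half-open intervals of equal length, and color $t\in\Q$ by the interval that contains the fractional part of
\[
F(t)=\frac{t^d}{2\cdot d!}.
\]
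Suppose that $\cD_d$ is monochromatic for some nonzero $x_1,\dots,x_n$. Put $s_j=x^{\alpha^{(j)}}$, so that $s_1\cdots s_d=1$. The $2^d$ numbers $x_i+\sum_{j\in I}s_j$ with $I\subseteq[d]$ all belong to $\cD_d$. The formula for the $d$th finite difference gives
\[
\sum_{I\subseteq[d]}(-1)^{d-|I|}F\Bigl(x_i+\sum_{j\in I}s_j\Bigr)=\frac{s_1\cdots s_d}{2}=\frac12.
\]
Group the terms on the left into $2^{d-1}$ pairs with opposite signs. Each pair is at distance less than $2^{-d}$ from an integer. So the sum is at distance less than $\frac12$ from an integer, which is a contradiction.
\end{proof}

\section{Discussion and open problems}

The last argument, applied to the shifts $y$ and $1/y$, uses only four numbers. Coloring $t$ by the quarter of $[0,1)$ that contains the fractional part of $t^2/4$ leaves no monochromatic set $\{x,x+y,x+\frac1y,x+y+\frac1y\}$. This is the promised counterexample to the conjecture in \cite{alweiss}. It uses the same invariant as Kova\v{c}'s coloring of the plane without monochromatic rectangles of area $1$ \cite{kovac}.

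We next show that $\Q$ cannot be replaced by a smaller ring. The additive part of the pattern forces $y$ to be divisible by a higher power of a prime than $x$, and the multiplicative part forbids this.

\begin{proof}[Proof of Proposition~\ref{prop:rings}]
Let $R$ be a proper subring of $\Q$ containing $1$. There is a prime $p$ with $1/p\notin R$, and then the $p$-adic valuation $v$ is nonnegative on $R$. Give $0$ a color of its own. For $t\ne0$ write $t=p^{v(t)}t'$, and color $t$ by the following data: the residue of $t'$ modulo $p^2$, the parity of $v(t)$, and, if $v(t)>0$, the residue of $\lfloor\log_{3/2}v(t)\rfloor$ modulo $3$.

Suppose that $x,y\in R$ are nonzero and that $\{x,x+y,x+2y,xy,xy^2\}$ is monochromatic. Put $a=v(x)$ and $b=v(y)$. We claim that $b>a$.

First let $p$ be odd. If $b<a$, then $(x+y)'\equiv y'$ and $(x+2y)'\equiv2y'$ modulo $p$, and these residues differ. If $b=a$ and $x'+y'\not\equiv0$, then $(x+y)'\equiv x'+y'\not\equiv x'$. If $b=a$ and $x'+y'\equiv0$, then $(x+2y)'\equiv-x'\not\equiv x'$.

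Now let $p=2$. If $b<a$, then $v(x+y)=b$, so parity forces $b\le a-2$. But then $v(x+2y)=b+1$ has the wrong parity. If $b=a$, then $(x+2y)'=x'+2y'\not\equiv x'$ modulo $4$. This proves the claim.

Since $b>a\ge0$, the valuations of $xy$ and $xy^2$ are positive, and
\[
\frac32<\frac{a+2b}{a+b}\le2<\Bigl(\frac32\Bigr)^2.
\]
The integer parts of their logarithms to base $3/2$ therefore differ by $1$ or $2$. So $xy$ and $xy^2$ have different colors, a contradiction.
\end{proof}

Theorem~\ref{thm:criterion} is complete for the patterns $\cD_E$, but it does not classify all patterns built from sums and products. We point out three cases that it leaves undecided.

First, our additive and multiplicative patterns use the same ordering of the variables. The smallest case with opposite orderings is the following.

\begin{question}
Is $\{x,y,x+y,x+2y,xy,x^2y\}$ partition regular over $\Q$?
\end{question}

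Second, $\cD_E$ contains sums of the permitted shifts, and the obstruction above relies on those sums. Without them, shifts of opposite degrees may be compatible.

\begin{question}
Is $\{x,x+y,x+2y,x+\frac1y,x+\frac2y\}$ partition regular over $\Q$?
\end{question}

Finally, the coefficient of $x_i$ in \eqref{eq:main} is always a monomial. Our proof uses this both when rescaling and when multiplying points together. Allowing arbitrary monic polynomials as coefficients would be a much stronger statement, since the numbers $x(y^2-\frac14)$, $xy$ and $x(y^2+\frac14)$ form a Pythagorean triple. The following linear case seems a natural next step.

\begin{question}
Does Corollary~\ref{cor:poly} remain true if, in each expression \eqref{eq:main}, every factor $x_j^{e_j}$ may be replaced by $(x_j+\ell_j)^{e_j}$, where $\ell_j$ is taken from a fixed finite set of linear forms in $x_1,\dots,x_{j-1}$?
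\end{question}

\end{document}
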